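\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[The elephant random walk with arbitrary memory]
{A Lee--Yang approach for the elephant random walk with arbitrary memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
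\keywords{Elephant random walk, Lee--Yang theorem, Berry--Esseen bounds, law of iterated logarithm, log-periodic oscillations}

\begin{abstract}
We study the elephant random walk in which the time recalled at each step has an arbitrary distribution on the past. When the memory parameter satisfies $1/2\le p<1$, we prove that the steps always obey the Lee--Yang circle theorem. We also show that the walk is asymptotically normal if and only if an explicit deterministic ratio tends to zero, with upper and lower Berry--Esseen bounds whose constants depend only on $p$. A very slow decay of this ratio yields an exact law of iterated logarithm. Finally, we determine the three regimes of self-similar memories for $0<p<1$. In particular, we prove the almost sure log-periodic oscillations of the amnesiac elephant, which were observed numerically in 2007.
\end{abstract}
\maketitle

\section{Introduction}

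The elephant random walk (ERW) of Sch\"utz and Trimper \cite{ST} recalls a uniformly chosen past step, repeats it with probability $p$, and reverses it otherwise. It is asymptotically normal for $p\le3/4$ \cite{BB,CGS}. Bercu \cite{Bercu} obtained the quadratic strong law and the law of iterated logarithm in that range. For $p>3/4$, he computed the kurtosis of the limit and concluded that it is not Gaussian. He also proposed to extend this analysis to the amnesiac ERW of Cressoni, da Silva and Viswanathan \cite{CSV}.

Behind these results lies a general question: which memories destroy the central limit theorem? It has been studied one family at a time. Results are available for finite memories \cite{BenAri,GS1}, for initial windows in a triangular array \cite{GS2,RTT}, and for memories given by a single power-like or regularly varying sequence of weights \cite{Laulin,MM}. Very recently, Hu and Xue \cite{HX} treated the window made of the last $\lfloor cn\rfloor$ steps. We answer the question for all memories at once when $p\ge1/2$, with no regularity assumption. The walk is asymptotically normal if and only if no single step has a macroscopic influence, and this happens if and only if the kurtosis tends to $3$. For $p<1/2$, the influence criterion remains necessary and sufficient as soon as the largest recall probability tends to zero.

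A second question is the almost sure behavior. The law of iterated logarithm of \cite{Bercu} involves $\log\log n$ for $p<3/4$, but $\log\log\log n$ for $p=3/4$. For $p\ge1/2$, we prove one law for general memories which contains both rates.

A third question is the effect of amnesia. The simulations of \cite{CSV} show that an elephant which forgets its recent past, and tends to contradict what it remembers, can be superdiffusive, with oscillations periodic in $\log n$. Kenkre \cite{Kenkre} explained this for the mean displacement, and a similar effect was reported for Gaussian memory profiles \cite{Borges}. To our knowledge, no pathwise proof has been given. We establish the phase diagram for self-similar profiles of bounded variation, and we show that the oscillations occur almost surely.

In this generality, the walk is not Markovian and has no multiplicative martingale. Two new facts take the place of these tools. The first is a Lee--Yang theorem \cite{LY} for the joint law of the steps. Its one-variable version for the uniform memory is due to Gu\'erin, Laulin and Raschel \cite{GLR}, and the way we extract inequalities from it goes back to Newman \cite{Newman}. The second is a comparison, uniform over all memories, between the deterministic influences and the random clusters in the representation of K\"ursten \cite{Kursten}. It starts from the tree-graph bound of Aizenman and Newman \cite{AN}. Normal approximation through clusters was used by Igelbrink and Wakolbinger \cite{IW} for the Hammond--Sheffield urn, and Berry--Esseen bounds for the uniform memory can be found in \cite{MT} and its references.

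Section 2 defines the model, and Section 3 states the results. Appendix A establishes the two facts above. The results on asymptotic normality are proved in Appendix B, and the almost sure results in Appendix C.

\section{The elephant random walk with arbitrary memory}

A \emph{memory} is any sequence $(\pi_k)_{k\ge2}$, where $\pi_k$ is a probability on $\{1,\dots,k-1\}$. Fix $0<p<1$ and put $a=2p-1$. Let $X_1$ be a fair sign. For $k\ge2$, let $\beta_k$ have law $\pi_k$, and let $\alpha_k$ equal $1$ with probability $p$ and $-1$ otherwise. All these variables are independent. The walk is defined by
\[
X_k=\alpha_kX_{\beta_k},\qquad S_n=X_1+\dots+X_n,\qquad S_0=0.
\]
A biased first step amounts to an absolutely continuous change of measure, which does not affect our almost sure results.

Let $A$ be the strictly lower triangular matrix $A_{kj}=a\pi_k(j)$, and let $G=\sum_{l\ge0}A^l$. With $\cF_k=\sigma(X_1,\dots,X_k)$, set
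\[
\mu_k=\dE[X_k|\cF_{k-1}]=\sum_{j<k}A_{kj}X_j,\qquad \veps_k=X_k-\mu_k .
\]
Then $X_k=\sum_jG_{kj}\veps_j$. As in \cite{HX}, we obtain
\begin{equation}\label{DEC}
S_n=\sum_{j=1}^nw_{j,n}\veps_j\qquad\text{where}\qquad w_{j,n}=\sum_{k=j}^nG_{kj}.
\end{equation}
We call $w_{j,n}$ the \emph{influence} of step $j$ at time $n$. The influences are deterministic, and they are computed from the memory by the backward recursion
\begin{equation}\label{REC}
w_{j,n}=1+a\sum_{k=j+1}^n\pi_k(j)\,w_{k,n}.
\end{equation}
Define
\[
v_n=\sum_{j=1}^nw_{j,n}^2,\qquad
\rho_n=\frac{\max_{j}|w_{j,n}|}{\sqrt{v_n}},\qquad
\Lambda_r(n)=\frac1{v_n^{r/2}}\sum_{j=1}^n|w_{j,n}|^r,
\]
so that $\rho_n^4\le\Lambda_4(n)\le\Lambda_3(n)\le\rho_n$ and $\Lambda_4(n)\le\rho_n^2$. Finally, let
\[
\sigma_n^2=\dE[S_n^2],\qquad Y_n=\frac{S_n}{\sigma_n},\qquad \kappa_n=\dE[Y_n^4],\qquad
d_n=\sup_{x\in\dR}|\dP(Y_n\le x)-\Phi(x)|,
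\]
where $\Phi$ is the distribution function of $\cN(0,1)$.

Given $\cF_{k-1}$, the variable $\veps_k$ is centered, lies in an interval of length $2$, and has variance $1-\mu_k^2\ge1-a^2$. Hence, by orthogonality and Hoeffding's lemma, for real $c_k$,
\begin{equation}\label{HOEF}
(1-a^2)\sum c_k^2\le\Var\Bigl(\sum c_k\veps_k\Bigr)\le\sum c_k^2,\qquad
\dE\bigl[e^{\sum c_k\veps_k}\bigr]\le e^{\sum c_k^2/2}.
\end{equation}
In particular, $(1-a^2)v_n\le\sigma_n^2\le v_n$.

\section{Main results}

\subsection{The circle theorem}

\begin{thm}\label{T-LY}
Let $p\ge1/2$. For every memory, every $n\ge1$ and all complex numbers $z_1,\dots,z_n$ in the open unit disc,
\begin{equation}\label{LY}
\dE\Bigl[\prod_{k=1}^nz_k^{(1-X_k)/2}\Bigr]\neq0 .
\end{equation}
Consequently, there are numbers $x_{1,n}\ge x_{2,n}\ge\dots\ge0$ such that, for all complex $t$,
\begin{equation}\label{PROD}
\dE[e^{itY_n}]=\prod_{j\ge1}(1-x_{j,n}t^2),\qquad \sum_{j\ge1}x_{j,n}=\frac12,\qquad
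\sum_{j\ge1}x_{j,n}^2=\frac{3-\kappa_n}{12}.
\end{equation}
In particular, $\dE[e^{\lambda Y_n}]\le e^{\lambda^2/2}$ for real $\lambda$. Every subsequential limit in law of $(Y_n)$ has a characteristic function $e^{-bt^2/2}\prod_j(1-x_jt^2)$, where $b,x_j\ge0$ and $b+2\sum_jx_j=1$.
\end{thm}

\begin{rem}
The proof allows $p$ to vary with time in $[1/2,1]$. It therefore applies to the discrete-time voter model on any finite graph, with or without symmetric noise, started from independent fair opinions: one lists the space-time points chronologically. For $p<1/2$, \eqref{LY} already fails at $n=2$.
\end{rem}

\subsection{Asymptotic normality}

The next theorem is the central result of the paper.

\begin{thm}\label{T-BE}
Let $p\ge1/2$. There are positive constants $c,C$, depending only on $p$, such that for every memory and every $n\ge1$,
\begin{gather}
c\,\Lambda_4(n)\le d_n\le C\,\Lambda_3(n),\label{BE}\\
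c\,\Lambda_4(n)\le 3-\kappa_n\le C\,\Lambda_4(n).\label{KURT}
\end{gather}
Hence, along any subsequence,
\[
\frac{S_n}{\sigma_n}\overset{\mathcal L}{\longrightarrow}\cN(0,1)
\quad\Longleftrightarrow\quad \rho_n\to0
\quad\Longleftrightarrow\quad \kappa_n\to3 .
\]
Moreover, if $\sigma_n^2=O(n)$, then $d_n$ has the exact order $n^{-1/2}+\Lambda_4(n)$.
\end{thm}

\begin{rem}
Both sides of \eqref{BE} are attained, up to constants, by the uniform memory. There $w_{j,n}\asymp(n/j)^a$, and the last assertion gives $d_n\asymp n^{-1/2}+n^{8p-6}$ for $1/2\le p<3/4$. This is the optimal rate of Murahara and Tokumitsu \cite{MT}.
\end{rem}

We say that a memory is \emph{diffuse} if $\max_j\pi_k(j)\to0$ as $k\to\infty$.

\begin{thm}\label{T-DIFF}
Let $0<p<1$ and let the memory be diffuse. Along any subsequence, $Y_n$ converges in law to $\cN(0,1)$ if and only if $\rho_n\to0$.
\end{thm}

\begin{rem}
Some assumption is needed when $p<1/2$. Take $p=1/4$ and cut the times after $2$ into blocks of six. The first two steps of a block recall a uniform element of $\{1,2\}$. The other four recall one of these two steps, uniformly. The influences in a complete block are $0,0,1,1,1,1$, so all influences are bounded and $\rho_n\to0$. However, given $X_1$ and $X_2$, the block sums are independent, identically distributed and centered, with variance $7/2-(X_1+X_2)^2/32$. The limit is thus a nontrivial mixture of normal laws.
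\end{rem}

Gut and Stadtm\"uller \cite{GS2} conjectured asymptotic normality when the elephant remembers its last $m_n$ steps, with $m_n\to\infty$. Hu and Xue \cite{HX} showed that this can fail. With the normalization $\sigma_n$, we find the exact range in which it holds for all windows.

\begin{cor}\label{C-MON}
Assume that $\pi_k(1)\le\dots\le\pi_k(k-1)$ for all $k$. If $1/2\le p\le3/4$, or if $p<1/2$ and the memory is diffuse, then $Y_n$ converges in law to $\cN(0,1)$.
\end{cor}

For each $p>3/4$, the uniform memory is a counterexample by \cite{Bercu}.

\subsection{The law of iterated logarithm}

Let $(\Gamma_n)$ be a centered Gaussian sequence with the same covariance as $(Y_n)$, and define the deterministic sequence
\[
b_n=\dE\Bigl[\max_{k\le n}\Gamma_k\Bigr].
\]

\begin{thm}\label{T-LIL}
Let $p\ge1/2$. For every memory,
\begin{equation}\label{LIL1}
\limsup_{n\to\infty}\frac{|S_n|}{\sqrt{2\sigma_n^2\log\log n}}\le1\qquad\text{a.s.}
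\end{equation}
If in addition $\rho_n=O((\log\log n)^{-5})$, then $b_n\to\infty$ and
\begin{equation}\label{LIL2}
\limsup_{n\to\infty}\frac{S_n}{\sigma_nb_n}=-\liminf_{n\to\infty}\frac{S_n}{\sigma_nb_n}=1\qquad\text{a.s.}
\end{equation}
\end{thm}

\begin{rem}
For the uniform memory and $1/2\le p\le3/4$, we have $\rho_n=O((\log n)^{-1/2})$. In this case, $\Gamma_n$ is a stationary Ornstein--Uhlenbeck process observed at a time of order $\log n$ if $p<3/4$, and $\log\log n$ if $p=3/4$. This accounts for the two rates of \cite{Bercu}. We do not claim that the exponent $5$ is optimal.
\end{rem}

\subsection{The three regimes of self-similar memories}

Let $g$ be a probability density of bounded variation on $(0,1]$. A memory is \emph{self-similar with profile $g$} if
\begin{equation}\label{SS}
\sum_{j=1}^n\Bigl|\pi_{n+1}(j)-\int_{(j-1)/n}^{j/n}g(u)\,du\Bigr|=O\Bigl(\frac1n\Bigr).
\end{equation}
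For $\re z>0$, define
\[
\Delta(z)=z\Bigl(1-a\int_0^1u^{z-1}g(u)\,du\Bigr).
\]
Let $H<1$ be the largest real part of a zero of $\Delta$, with $H=0$ if there is none. If $H\ge1/2$, let $\cZ$ be the finite set of zeros with real part $H$.

\begin{thm}\label{T-SS}
Let $0<p<1$ and assume \eqref{SS}. If $H\ge1/2$, assume that the zeros in $\cZ$ are simple.

\smallskip\noindent\textup{(i) Diffusive regime.} If $H<1/2$, put $\sigma^2=\frac1{2\pi}\int_{\dR}|\Delta(\frac12+it)|^{-2}dt$. Then $S_n/\sqrt n$ converges in law to $\cN(0,\sigma^2)$ and, almost surely,
\[
\lim_{n\to\infty}\frac1{\log n}\sum_{k=1}^n\frac{S_k^2}{k^2}=\sigma^2,\qquad
\limsup_{n\to\infty}\frac{\pm S_n}{\sqrt{2n\log\log n}}=\sigma .
\]
\textup{(ii) Critical regime.} If $H=1/2$, put $\sigma^2=\sum_{z\in\cZ}|\Delta'(z)|^{-2}$. Then $S_n/\sqrt{n\log n}$ converges in law to $\cN(0,\sigma^2)$ and, almost surely,
\[
\lim_{n\to\infty}\frac1{\log\log n}\sum_{k=2}^n\frac{S_k^2}{(k\log k)^2}=\sigma^2,\qquad
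\limsup_{n\to\infty}\frac{\pm S_n}{\sqrt{2n\log n\log\log\log n}}=\sigma .
\]
\textup{(iii) Superdiffusive regime.} If $H>1/2$, there are complex random variables $L_z$, with $L_{\bar z}=\overline{L_z}$, such that
\[
\lim_{n\to\infty}\Bigl(\frac{S_n}{n^H}-\sum_{z\in\cZ}L_z\,n^{i\im z}\Bigr)=0\qquad\text{a.s.}
\]
Each $L_z$ has no atom and satisfies $\dE[\exp(\lambda|L_z|^2)]<\infty$ for all $\lambda>0$. In particular, it is almost surely nonzero and it is not Gaussian.
\end{thm}

\begin{rem}\label{R-POS}
The function $z\mapsto\int_0^1u^{z-1}g(u)du$ has a negative derivative on $(0,\infty)$, and its modulus at a nonreal $z$ is smaller than its value at $\re z$. Thus, for $p\ge1/2$, the only transition occurs when $a\int_0^1u^{-1/2}g(u)du=1$. From this value on, $\cZ=\{H\}$ and the zero is simple. For the uniform profile on $[1-c,1]$, we recover the critical value $(3+\sqrt{1-c})/4$ of \cite{HX}.
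\end{rem}

In the amnesiac ERW of \cite{CSV}, $\pi_{n+1}$ is uniform on $\{1,\dots,\lceil fn\rceil\}$, where $0<f<1$. For $x>0$, let $\tau(x)$ be the positive solution of $\tau\log(1/f)+\arctan(\tau/x)=\pi$, and put
\[
p_+=\frac12+\frac{\sqrt f}4,\qquad p_-=\frac12-\frac{\sqrt f}{4}\sqrt{1+4\tau(1/2)^2}.
\]
Observe that $p_-\to1/2$ as $f\to0$, so that $p_->0$ for small $f$.

\begin{cor}\label{C-AMN}
The amnesiac ERW is in regime \textup{(i)} if $p_-<p<p_+$, and in regime \textup{(ii)} if $p=p_\pm$. If $p>p_+$, then $S_n/n^H$ has an almost sure nonzero limit, where $Hf^{1-H}=2p-1$. If $p<p_-$, let $H>1/2$ solve $f^{1-H}\sqrt{H^2+\tau(H)^2}=1-2p$. Then there are random variables $L>0$ and $\Theta$ such that
\[
S_n=n^H\bigl(L\cos(\tau(H)\log n+\Theta)+o(1)\bigr)\qquad\text{a.s.}
\]
In this last case, the walk is superdiffusive and visits every integer infinitely often.
\end{cor}

\section*{Appendix A\\ The circle theorem and the clusters}
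\renewcommand{\thesection}{\Alph{section}}
\setcounter{section}{1}\setcounter{equation}{0}\setcounter{lem}{0}

In this appendix $p\ge1/2$, so that $A$ is nonnegative with row sums at most $a<1$. The constants $c,C>0$ may change from line to line. Unless otherwise stated, they depend only on $p$.

\subsection*{A.1. The circle theorem}

\begin{proof}[Proof of Theorem \ref{T-LY}]
Denote the left side of \eqref{LY} by $P_n$. We argue by induction, starting from $P_1=(1+z_1)/2$. Fix $z_1,\dots,z_n$ in the open disc. Since $2z^{(1-x)/2}=1+z+x(1-z)$ for $x=\pm1$, conditioning on $\cF_{n-1}$ gives
\begin{equation}\label{IND}
P_n=\frac{1-z_n}2\,P_{n-1}\Bigl(\frac{1+z_n}{1-z_n}+\sum_{j<n}A_{nj}m_j\Bigr),\qquad
m_j=\frac{\dE\bigl[X_j\prod_{k<n}z_k^{(1-X_k)/2}\bigr]}{P_{n-1}}.
\end{equation}
For a given $j<n$, write $P_{n-1}=U+Vz_j$, where $U$ and $V$ do not depend on $z_j$. By the induction hypothesis, this affine function has no zero in the open disc. Hence $U\ne0$ and $|V|\le|U|$. It follows that
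\[
m_j=\frac{1-(V/U)z_j}{1+(V/U)z_j}
\]
has a positive real part. So does $(1+z_n)/(1-z_n)$. As $A_{nj}\ge0$, the bracket in \eqref{IND} has a positive real part, which proves \eqref{LY}.

The polynomial $\dE[z^{(n-S_n)/2}]$ thus has no zero in the open disc. Since $S_n$ is symmetric, all its zeros lie on the unit circle. Hence the even entire function $\dE[e^{itY_n}]$, which is of exponential type, has only real zeros. Hadamard's theorem gives the product in \eqref{PROD}, and the two sums are read from the Taylor expansion of its logarithm. The choice $t=-i\lambda$ gives the sub-Gaussian bound.

Finally, $x_{j,n}\le1/(2j)$. From any subsequence we can extract another one along which each $x_{j,n}$ has a limit $x_j$, and $\sum_jx_j\le1/2$. Dominated convergence in $e^{-t^2/2}\prod_j(1-x_{j,n}t^2)e^{x_{j,n}t^2}$ gives the last assertion.
\end{proof}

\subsection*{A.2. The clusters}

Let $(\xi_k)$ be independent, with $\dP(\xi_k=j)=A_{kj}$ for $1\le j<k$, and $\xi_k=0$ with the remaining probability. Draw an edge from $k$ to its parent $\xi_k$ if $\xi_k\neq0$, and call $k$ a root otherwise. Give the clusters $\cC$ of this forest independent fair signs $e_\cC$. The signs of the vertices $1,2,\dots$ then have the law of $(X_k)$, because they have the same successive conditional means. We may therefore write
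\begin{equation}\label{CLUST}
Y_n=\sum_\cC e_\cC\,u_\cC(n)\qquad\text{where}\qquad u_\cC(n)=\frac{|\cC\cap[1,n]|}{\sigma_n}.
\end{equation}
Given the forest, the covariance of $Y_m$ and $Y_n$ is $K(m,n)=\sum_\cC u_\cC(m)u_\cC(n)$.

The \emph{line} of $k$ is the path from $k$ to its root. It is a killed Markov chain with kernel $A$, and it visits $j$ with probability $G_{kj}$. Let $D_j(n)$ be the number of $k\le n$ whose line visits $j$, so that $\dE[D_j(n)]=w_{j,n}$. The following lemma reverses Jensen's inequality, uniformly over all memories.

\begin{lem}\label{L-KEY}
For all integers $r\ge2$ and $n\ge1$,
\[
\sum_{j=1}^n\dE[D_j(n)^r]\le\Bigl(\frac{r^2}{1-a}\Bigr)^{r-1}\sum_{j=1}^nw_{j,n}^r .
\]
In particular, $\dE\bigl[\sum_\cC u_\cC(n)^r\bigr]\le(Cr^2)^r\Lambda_r(n)$.
\end{lem}

\begin{proof}
We drop the index $n$, and all sums are over $[1,n]$. For a rooted binary tree $\mathsf t$, define a function $T_{\mathsf t}$ as follows. If $\mathsf t$ is a single leaf, $T_{\mathsf t}(j)=w_j$. If its root has subtrees $\mathsf t_1$ and $\mathsf t_2$,
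\[
T_{\mathsf t}(j)=\sum_kT_{\mathsf t_1}(k)\,T_{\mathsf t_2}(k)\,G_{kj}.
\]
Suppose that the lines of $k_1,\dots,k_r$ all visit $j$, and let $k$ be their largest common vertex. The $r$ labels can be split into two nonempty groups which use disjoint sets of edges to reach $k$. By iteration, the union of the lines, stopped at $j$, is cut into edge-disjoint paths, possibly of length zero, arranged along a binary tree with $r$ labelled leaves. A set of distinct edges is present with probability at most the product of the corresponding entries of $A$. Summing over paths, we get
\begin{equation}\label{TG}
\dE[D_j^r]\le\sum_{\mathsf t}T_{\mathsf t}(j),
\end{equation}
where the sum is over the $(2r-3)!!\le r^{r-1}$ binary trees with $r$ labelled leaves.

To bound these terms, introduce
\[
\|f\|_q=\Bigl(\sum_jw_j|f(j)|^q\Bigr)^{1/q},\qquad Qf(j)=\frac1{w_j}\sum_kw_kA_{kj}f(k).
\]
By \eqref{REC}, $Q$ is sub-Markovian, so that $|Qf|^q\le Q|f|^q$ for $q\ge1$. The row sums of $A$ are at most $a$, and therefore $\|Qf\|_q^q\le a\|f\|_q^q$. It follows that $R=\sum_{l\ge0}Q^l$ has norm at most $(1-a^{1/q})^{-1}\le q/(1-a)$.

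The functions $f_{\mathsf t}=T_{\mathsf t}/w$ satisfy $f_{\mathsf t}=R(wf_{\mathsf t_1}f_{\mathsf t_2})$, with $f_{\mathsf t}=1$ for a leaf. By H\"older's inequality and induction, a tree with $s\le r-1$ internal nodes satisfies
\[
\|f_{\mathsf t}\|_{(r-1)/s}\le\Bigl(\frac{r-1}{1-a}\,\|w\|_{r-1}\Bigr)^s .
\]
For $s=r-1$, this reads $\sum_jT_{\mathsf t}(j)\le((r-1)/(1-a))^{r-1}\sum_jw_j^r$, and \eqref{TG} gives the first assertion. The second follows since $|\cC\cap[1,n]|=D_j(n)$ when $j$ is the root of $\cC$.
\end{proof}

Write $i\sim j$ if $i$ and $j$ are in the same cluster. This event is a disjoint union over the possible connecting paths, and vertex-disjoint paths are present independently. Hence
\[
\dP(i\sim j,\ k\sim l)\le\dP(i\sim j)\dP(k\sim l)+\dP(i\sim j\sim k\sim l),
\]
an inequality which appears in \cite{IW} for the Hammond--Sheffield urn. We sum it over $i,k\le m$ and $j,l\le n$. The Cauchy--Schwarz inequality and Lemma \ref{L-KEY} then yield
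\begin{equation}\label{VARK}
\Var K(m,n)\le\dE\Bigl[\sum_\cC u_\cC(m)^2u_\cC(n)^2\Bigr]\le C\sqrt{\Lambda_4(m)\Lambda_4(n)}.
\end{equation}

\section*{Appendix B\\ Proofs of the asymptotic normality results}
\setcounter{section}{2}\setcounter{equation}{0}

\subsection*{B.1. Arbitrary memories}

\begin{proof}[Proof of Theorem \ref{T-BE}]
Write $K=K(n,n)$ and $u_\cC=u_\cC(n)$, and note that $\dE[K]=1$.

\smallskip\noindent\emph{Step 1: the kurtosis.}
By \eqref{CLUST}, $\kappa_n=3\dE[K^2]-2\dE[\sum u_\cC^4]$. The upper bound in \eqref{KURT} thus follows from Lemma \ref{L-KEY}.

For the lower bound, start four \emph{independent} lines from $k_1,\dots,k_4$. Among the three ways of splitting them into two pairs, let $N$ count those for which the two lines of each pair share a vertex. We claim that
\begin{equation}\label{DUAL}
\dE[X_{k_1}X_{k_2}]=\dP(\text{lines 1 and 2 share a vertex}),\qquad
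\dE[X_{k_1}X_{k_2}X_{k_3}X_{k_4}]\le\dP(N\ge1).
\end{equation}
Both claims are proved by induction on the sum of the indices. If the largest index $k$ occurs once, conditioning replaces $X_k$ by $\sum_jA_{kj}X_j$. The probabilities obey the same recursion, since no other line can visit $k$. If the largest index is repeated, say $k_1=k_2$, then $X_{k_1}X_{k_2}=1$ and the two lines share a vertex. The first claim is then trivial, and the second follows from the first applied to $k_3,k_4$.

By the first claim, the sum of $\dE[N]$ over $k_1,\dots,k_4\le n$ equals $3\sigma_n^4$. Let $J$ be the number of vertices common to all four lines. Since $N=3$ when $J\ge1$, the second claim gives
\[
3\sigma_n^4-\dE[S_n^4]\ge2\sum_{k_1,\dots,k_4}\dP(J\ge1).
\]
From their largest common vertex, the four lines start afresh, and a line has on average at most $1/(1-a)$ vertices. Therefore
\[
\dP(J\ge1)\ge(1-a)\dE[J]=(1-a)\sum_jG_{k_1j}G_{k_2j}G_{k_3j}G_{k_4j}.
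\]
As $\sigma_n^2\le v_n$, we conclude that $3-\kappa_n\ge2(1-a)\Lambda_4(n)$.

\smallskip\noindent\emph{Step 2: the lower bound on $d_n$.}
Let $\varphi(t)=\dE[e^{itY_n}]$ and $\delta=\sum_jx_{j,n}^2\le1/4$. By Step 1, $\delta\asymp\Lambda_4(n)$. For $|t|\le1$, the factors in \eqref{PROD} are positive, and $1-y\le e^{-y-y^2/2}$ for $0\le y\le1$. Hence
\[
e^{-t^2/2}-\varphi(t)\ge e^{-t^2/2}\bigl(1-e^{-\delta t^4/2}\bigr)\ge c\,\delta t^4 .
\]
Fix a smooth even function $\chi\ge0$, supported in $[-1,1]$ and not identically zero. Let $h(x)=\int\chi(t)\cos(tx)\,dt$, which is a Schwartz function. An integration by parts gives
\[
c\,\delta\le\int\chi(t)\bigl(e^{-t^2/2}-\varphi(t)\bigr)dt=\int h\,d\Phi-\dE[h(Y_n)]\le d_n\int|h'(x)|\,dx .
\]

\smallskip\noindent\emph{Step 3: the upper bound on $d_n$.}
On the event $K\ge1/2$, we apply the classical Berry--Esseen theorem to \eqref{CLUST}, given the forest, and we expand $\Phi(x/\sqrt K)$ around $K=1$. Uniformly in $x$, this gives
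\[
\Bigl|\dP(Y_n\le x\,|\,\xi)-\Phi(x)+\frac{K-1}2\,x\Phi'(x)\Bigr|\le C\sum_\cC u_\cC^3+C(K-1)^2 .
\]
The same bound holds when $K<1/2$, since the left side is then bounded. The linear term has mean zero. Lemma \ref{L-KEY} and \eqref{VARK} thus give $d_n\le C\Lambda_3(n)+C\Lambda_4(n)\le C\Lambda_3(n)$. This proves \eqref{BE}. The equivalences follow from $\rho_n^4\le\Lambda_4(n)\le\Lambda_3(n)\le\rho_n$.

\smallskip\noindent\emph{Step 4: the exact order.}
Here the constants also depend on $\sup_n\sigma_n^2/n$. Since $Y_n$ takes no value in $(0,1/\sigma_n)$, we have $d_n\ge cn^{-1/2}$. It remains to prove the upper bound.

Let $I$ be the number of isolated vertices of the forest restricted to $[1,n]$. The vertex $j$ is isolated with probability at least
\[
(1-a)\prod_{k\le n}(1-a\pi_k(j))\ge(1-a)^{1+\sum_{k\le n}\pi_k(j)} .
\]
By Jensen's inequality, $\dE[I]\ge(1-a)^2n$. Changing one $\xi_k$ changes $I$ by at most $3$, so that $\dP(I\le cn)\le e^{-cn}$ by the bounded differences inequality. Consequently, for $|t|\le\sigma_n$,
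\[
|\varphi(t)|\le\dE\bigl[|\cos(t/\sigma_n)|^I\bigr]\le2e^{-ct^2}.
\]
We use this bound when $4\delta t^4>1$. When $4\delta t^4\le1$, we have $x_{j,n}t^2\le1/2$ for all $j$, and \eqref{PROD} gives $-\delta t^4\le\log\varphi(t)+t^2/2\le0$. In both cases,
\[
|\varphi(t)-e^{-t^2/2}|\le C\delta t^4e^{-ct^2}\qquad\text{for }|t|\le\sigma_n .
\]
Esseen's smoothing inequality yields $d_n\le C\delta+C/\sigma_n$, and $\sigma_n^2\ge n$.
\end{proof}

\subsection*{B.2. Diffuse and monotone memories}

\begin{proof}[Proof of Theorem \ref{T-DIFF}]
Let $\gamma_k=\max_{j<k}|G_{kj}|\le1$, with $\gamma_1=0$. From $G=I+AG$, we get
\[
\gamma_k\le\max_j\pi_k(j)+|a|\sum_i\pi_k(i)\gamma_i .
\]
The mass of $\pi_k$ escapes to infinity, so that $\limsup\gamma_k\le|a|\limsup\gamma_k$. Hence $\gamma_k\to0$. Since $\mu_k=\sum_{j<k}G_{kj}\veps_j$, it follows that $\dE[\mu_k^2]\le\gamma_k/(1-|a|)\to0$.

If $\rho_n\to0$, we deduce that $v_n^{-1}\sum_kw_{k,n}^2(1-\mu_k^2)\to1$ in mean, and in particular $\sigma_n^2\sim v_n$. The increments of \eqref{DEC}, divided by $\sqrt{v_n}$, are bounded by $2\rho_n$. The central limit theorem for martingale arrays \cite[Corollary 3.1]{HH} gives the result.

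Conversely, suppose that $\rho_n\ge\eta>0$ along a subsequence, and put $\theta=(1-a^2)\eta^2$. Choose $k_0$ such that $\dE[\veps_k^2]\ge1-\theta/2$ for $k>k_0$. From $Y_n=\sum_kc_k\veps_k$, remove the first $k_0$ terms and a term for which $|c_k|$ is maximal. The removed part is bounded by a constant $C'$ independent of $n$, and its variance is at least $\theta$. The remaining coefficients thus satisfy $\sum c_k^2\le s$, where $s=(1-\theta)/(1-\theta/2)<1$. By \eqref{HOEF}, $\dE[e^{\lambda Y_n}]\le\exp(C'\lambda+s\lambda^2/2)$ for all $\lambda>0$. Any limit law inherits this bound, and $\cN(0,1)$ violates it.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C-MON}]
Each $\pi_k$ is a mixture of uniform laws on windows $\{k-m,\dots,k-1\}$.

First let $a<0$. For $n>j$, $w_{j,n}$ is an average over $m$ of $(1+a/m)w_{j,n-1}-(a/m)w_{j,n-1-m}$, where $w_{j,i}=0$ for $i<j$. As in \cite{HX}, an induction gives $0\le w_{j,n}\le1$. Since $\gamma_k\to0$, we have $w_{n-i,n}\to1$ for each fixed $i$. Hence $v_n\to\infty$ and $\rho_n\to0$.

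Now let $0\le a\le1/2$. For a nonnegative $u\in\ell^2(\dZ)$, let $u^*(k)=\sup_{m\ge1}m^{-1}\sum_{i=0}^{m-1}u(k-i)$. The one-sided maximal inequality $\lambda\,\#\{u^*>\lambda\}\le\sum_{u^*>\lambda}u$ gives, by integration, $\|u^*\|^2\le2\langle u,u^*\rangle<\infty$. Thus $\|u^*\|\le2\|u\|$, and equality forces $u^*=2u$. Since $u^*=u$ at a maximum point of $u$,
\begin{equation}\label{MAX}
\|u^*\|<2\|u\|\qquad\text{if }u\neq0 .
\end{equation}
Suppose that $\rho_n$ does not tend to zero. Extend $w_{\cdot,n}/\sqrt{v_n}$ by zero to $\dZ$, and translate it so that its maximum is at the origin. A subsequence of these unit vectors converges weakly to some $u\ge0$ with $u(0)>0$. We test \eqref{REC} against the corresponding translate of a finitely supported $f$ with $0\le f\le u$. As $v_n\ge n$, the constant term disappears in the limit, and
\[
\langle f,u\rangle\le a\sum_ku(k)f^*(k-1)\le a\|u\|\,\|u^*\| .
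\]
Letting $f$ increase to $u$, we contradict \eqref{MAX}. Theorems \ref{T-BE} and \ref{T-DIFF} complete the proof.
\end{proof}

\section*{Appendix C\\ Proofs of the almost sure results}
\setcounter{section}{3}\setcounter{equation}{0}

\subsection*{C.1. The law of iterated logarithm}

We use Dudley's chaining bound, the Sudakov minoration and the Sudakov--Fernique inequality, for which we refer to \cite{BLM}. We also need two inequalities of Talagrand \cite{Tal}.
\begin{itemize}
\item[(T1)] Let $E,F$ be events in a product probability space. Assume that for every $\omega\in F$ there is a nonnegative unit vector $(\nu_k)$ such that $\sum_k\nu_k\mathbf 1_{\omega_k\ne\omega_k'}\ge t$ for all $\omega'\in E$. Then $\dP(E)\dP(F)\le e^{-t^2/4}$.
\item[(T2)] A convex $1$-Lipschitz function of independent signs differs from its mean by more than $t$ with probability at most $Ce^{-ct^2}$, where $c,C$ are absolute constants.
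\end{itemize}

\begin{proof}[Proof of Theorem \ref{T-LIL}]
The steps are nonnegatively correlated. Hence $s_n=\log\sigma_n^2$ increases, $\log n\le s_n\le2\log n$ and, for $m\le n$,
\[
\dE[(Y_n-Y_m)^2]\le2(1-\sigma_m/\sigma_n)\le s_n-s_m .
\]
By \eqref{HOEF} and chaining, if $s_n$ varies by at most $\eta$ on a set $Q$ of integers, then
\begin{equation}\label{CHAIN}
\dP\Bigl(\max_{m,n\in Q}|Y_n-Y_m|>Cx\sqrt\eta\Bigr)\le2e^{-x^2}\qquad\text{for }x\ge1 .
\end{equation}
The same holds for $(\Gamma_n)$. We apply this to $Q=\{n:i\eta\le s_n<(i+1)\eta\}$. At one point of $Q$, we use the bound $\dP(|Y_n|>x)\le2e^{-x^2/2}$ given by Theorem \ref{T-LY}. By the Borel--Cantelli lemma, almost surely, $\max_Q|Y_n|\le(1+\eta+C\sqrt\eta)\sqrt{2\log i}$ for all large $i$. Letting $\eta\to0$, we obtain \eqref{LIL1}.

We turn to \eqref{LIL2}, and we allow the constants to depend on the constant in the hypothesis. For fixed $m$, $\dE[Y_mY_n]\le C\sqrt m\,\rho_n\to0$. There are thus infinitely many $\Gamma_n$ with pairwise correlations at most $1/2$, and $b_n\to\infty$ by the Sudakov minoration. We shall prove that
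\begin{equation}\label{GOAL}
\lim_{N\to\infty}\frac1{b_N}\max_{n\le N}Y_n=1\qquad\text{a.s.}
\end{equation}
Since $(b_n)$ is nondecreasing and the walk is symmetric, this implies \eqref{LIL2}.

\smallskip\noindent\emph{Step 1: discretization.}
Let $\cT$ consist of the smallest elements of the nonempty sets $\{n:\sqrt i\le s_n<\sqrt{i+1}\}$, $i\ge0$. By \eqref{CHAIN}, the supremum over $i$ of the oscillations of $Y$ or $\Gamma$ on these sets is integrable. Restricting the maxima to $\cT$, or removing finitely many points from $\cT$, therefore changes them and their expectations by $O(1)$. Moreover,
\begin{equation}\label{NET}
\#(\cT\cap[1,n])\le1+4(\log n)^2,\qquad\sum_{n\in\cT,\,n\ge2}(\log n)^{-3}<\infty .
\end{equation}

\smallskip\noindent\emph{Step 2: the forest.}
Put $\ell_n=\log\log n$. We claim that almost surely, for all large $n\in\cT$ and all $m\le n$ in $\cT$,
\begin{equation}\label{GOOD}
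\max_\cC u_\cC(n)\le\ell_n^{-2},\qquad|K(m,n)-\dE[K(m,n)]|\le\ell_n^{-1}.
\end{equation}
Let $r=\lceil6\ell_n\rceil$. By \eqref{NET}, it is enough to show that \eqref{GOOD} fails with probability at most $Ce^{-r}$ for each pair $m\le n$ with $n$ large.

Let $h_k$ be the distance from $k$ to its root, and choose an integer $h\le Cr$ with $a^h\le e^{-2r}$. For $i\in\{m,n\}$, put
\[
T(i)=\frac1{\sigma_i^2}\sum_kD_k(i)^2\,\mathbf 1_{h_k>h}.
\]
The variable $h_k$ depends on $\xi_1,\dots,\xi_k$, whereas $D_k(i)$ depends on the later ones. Lemma \ref{L-KEY} thus gives $\dE[T(i)]\le Ca^h$. It also bounds the $L^r$ norm of $\max_\cC u_\cC(n)$ by $Cr^2\rho_n^{1-2/r}\le Cr^{-3}$. In addition, $\dE[K(i,i)^r]\le\dE[Y_i^{2r}]\le(Cr)^r$. By Markov's inequality, on an event $\Omega_0$ of probability at least $1-Ce^{-r}$,
\[
\max_\cC u_\cC(n)\le Cr^{-3},\qquad K(i,i)\le Cr,\qquad T(i)\le e^{-r}\qquad(i=m,n).
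\]

Let $\sigma_m\sigma_n\nu_k$ be the number of pairs in $[1,m]\times[1,n]$ which are connected by a path using the edge issued from $k$. If $k\in\cC$, then
\[
\nu_k\le\frac{D_k(m)}{\sigma_m}\,u_\cC(n)+\frac{D_k(n)}{\sigma_n}\,u_\cC(m).
\]
The vertices of $\cC$ at a given height have disjoint sets of descendants, so their $\nu_k$ add up to at most $2u_\cC(m)u_\cC(n)$. Treating separately the heights above $h$, we get on $\Omega_0$
\[
\sum_k\nu_k^2\le4hK(m,m)\max_\cC u_\cC(n)^2+2K(n,n)T(m)+2K(m,m)T(n)\le Cr^{-4}.
\]
Replacing $\xi$ by any $\xi'$ decreases $K=K(m,n)$ by at most $\sum_k\nu_k\mathbf 1_{\xi_k\ne\xi'_k}$. Hence (T1) gives, for all real $y$ and all $x>0$,
\[
\dP(K\le y)\,\dP(\{K\ge y+x\}\cap\Omega_0)\le\exp(-cx^2r^4).
\]
We take $x=Cr^{-3/2}$, with $y$ and then $y+x$ equal to a median of $K$. This shows that $K$ is within $Cr^{-3/2}$ of its median, outside an event of probability $Ce^{-r}$. By \eqref{VARK}, the median is within $C\sqrt{\rho_n}\le Cr^{-5/2}$ of the mean. The claim follows.

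From now on, we fix a forest for which \eqref{GOOD} holds for $n\ge n_0$, where $\ell_{n_0}\ge1$. We write $\dE'$ for the conditional expectation and $\cT_N=\cT\cap[n_0,N]$.

\smallskip\noindent\emph{Step 3: comparison of two Gaussian sequences.}
Let $Z_n=\sum_\cC\zeta_\cC u_\cC(n)$, where the $\zeta_\cC$ are independent $\cN(0,1)$ variables. By \eqref{GOOD}, the variances of $Z_m-Z_n$ and $\Gamma_m-\Gamma_n$ differ by at most $3/\ell_m+3/\ell_n$ on $\cT_N$. Add independent noises $\sqrt{3/\ell_n}\,\zeta'_n$, with $\zeta_n'$ standard normal, to one sequence or to the other. The Sudakov--Fernique inequality then gives
\[
\Bigl|\dE'\bigl[\max_{\cT_N}Z_n\bigr]-\dE\bigl[\max_{\cT_N}\Gamma_n\bigr]\Bigr|
\le\dE\Bigl[\sup_{n\in\cT,\,n\ge n_0}\sqrt{3/\ell_n}\,|\zeta_n'|\Bigr],
\]
and the right side is finite by \eqref{NET}.

\smallskip\noindent\emph{Step 4: from signs to Gaussian variables.}
We use Lindeberg's replacement method with a smooth maximum, as in \cite{Chat}, but with a different smoothing at each scale. Let $B_j=\{n\in\cT_N:2^j\le\ell_n<2^{j+1}\}$ for $j\ge j_0=\lfloor\log_2\ell_{n_0}\rfloor$. Put $F_j=-\infty$ beyond the last nonempty block, and define by downward induction
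\[
F_j(x)=3^{-j}\log\Bigl(e^{3^jF_{j+1}(x)}+\sum_{n\in B_j}e^{3^jx_n}\Bigr),\qquad F=F_{j_0}.
\]
By \eqref{NET}, $\log(1+\#B_j)\le C2^j$. Hence $0\le F(x)-\max_nx_n\le C$, uniformly in $N$.

We differentiate along a line $s\mapsto x+su_\cC$. Let $y$ range over the arguments $F_{j+1}$ and $x_n$, $n\in B_j$, and take averages, variances and covariances with weights proportional to $e^{3^jy}$. Then
\begin{gather*}
F_j'=\langle y'\rangle,\qquad F_j''=\langle y''\rangle+3^j\Var(y'),\\
F_j'''=\langle y'''\rangle+3^{j+1}\Cov(y',y'')+9^j\bigl\langle(y'-\langle y'\rangle)^3\bigr\rangle .
\end{gather*}
By \eqref{GOOD} and downward induction, $0\le y'\le4^{-j}$, $F_j''\ge0$ and $|F_j'''|\le\theta_jF_j''$, where $\theta_j=3\sum_{i\ge j}(3/4)^i$. With $\theta=\theta_{j_0}$, the function $f(s)=F(x+su_\cC)$ therefore satisfies
\[
e^{-\theta|s|}f''(0)\le f''(s)\le e^{\theta|s|}f''(0).
\]
Fix $0<\eta<1$. By enlarging $n_0$, we make $\theta$ as small as we wish. Taylor's formula then gives, for all $x$, $\cC$ and $N$,
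\[
\dE'[f((1-\eta)\zeta_\cC)]\le\dE'[f(e_\cC)]\le\dE'[f((1+\eta)\zeta_\cC)].
\]
Replacing the signs one at a time, we obtain
\[
(1-\eta)\dE'\bigl[\max_{\cT_N}Z_n\bigr]-C\le\dE'\bigl[\max_{\cT_N}Y_n\bigr]\le(1+\eta)\dE'\bigl[\max_{\cT_N}Z_n\bigr]+C .
\]

\smallskip\noindent\emph{Step 5: conclusion.}
Let $Y_N^*$ be the maximum of $Y_n$ over $\cT\cap[1,N]$. Since $\eta$ is arbitrary, Steps 1, 3 and 4 show that $\dE'[Y_N^*]\sim b_N$. By \eqref{GOOD}, $K(n,n)$ is bounded on $\cT$. Hence $Y^*_N$ is a convex function of the signs, with a Lipschitz constant bounded in $N$. Let $N_k$ be the first $N$ such that $b_N\ge k$. As $b_{N+1}-b_N\le2$, we have $b_{N_k}\sim k$. By (T2) and the Borel--Cantelli lemma, $Y^*_{N_k}\sim k$ almost surely. Monotonicity and Step 1 give \eqref{GOAL}.
\end{proof}

\subsection*{C.2. Self-similar memories}

Delay equations were used in \cite{Kenkre} for the mean displacement and in \cite{HX} for the influences. We work instead with a renewal equation satisfied by each trajectory. The constants may now depend on the memory.

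\begin{proof}[Proof of Theorem \ref{T-SS}]
\emph{Step 1: the renewal equation.}
Put $S(t)=S_{\lfloor t\rfloor}$ and $M(t)=\sum_{k\le t}\veps_k$. There is a finite signed measure $\nu$ on $(0,1]$ such that $g(u)=\nu([u,1])$ for almost every $u$. By \eqref{SS}, uniformly for $n\le t\le n+1$,
\begin{equation}\label{MU}
\mu_{n+1}=a\int_0^1g(u)X_{\lceil nu\rceil}\,du+O\Bigl(\frac1n\Bigr)=\frac at\int S(tu)\,\nu(du)+O\Bigl(\frac1n\Bigr),
\end{equation}
with deterministic error bounds. We integrate in $t$ and use Fubini's theorem, recalling that $S$ vanishes on $[0,1)$. For $t\ge1$, this gives
\[
S(t)=M(t)+R(t)+a\int_1^tg(x/t)S(x)\frac{dx}x,\qquad|R(t)|\le C(1+\log t),
\]
where $R(t)$ is $\cF_{\lfloor t\rfloor}$-measurable. Set $y(s)=S(e^s)$, $h(s)=M(e^s)+R(e^s)$ and $k(s)=ag(e^{-s})$. Then $y=h+k*y$ on $[0,\infty)$, so that
\begin{equation}\label{REN}
y=h+\psi*h\qquad\text{where}\qquad\psi=\sum_{j\ge1}k^{*j}.
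\end{equation}

The Laplace transform $\hat k(z)=(a/z)\int u^z\nu(du)$ is $O(1/|z|)$ on $\re z>0$, and $\Delta(z)=z(1-\hat k(z))$. In particular, $\Delta$ has finitely many zeros in each half-plane $\re z\ge\gamma>0$. If $H<1/2$, put $\cZ=\emptyset$ and choose $\gamma\in(\max(H,2/5),1/2)$. Otherwise, choose $\gamma\in(2/5,H)$ such that the only zeros with $\re z\ge\gamma$ are those of $\cZ$, with $\gamma>1/2$ if $H>1/2$. The continuous function $\psi-k$ has Laplace transform $\hat k^2/(1-\hat k)$, which is $O(|z|^{-2})$ at infinity. We may thus move the line of inversion to $\re z=\gamma$. With $c_z=1/\Delta'(z)$, the residue theorem gives
\begin{equation}\label{RES}
\psi(s)=\sum_{z\in\cZ}zc_ze^{zs}+O(e^{\gamma s}).
\end{equation}
Moreover, by \eqref{HOEF}, $h(s)=O(e^{\gamma's})$ almost surely for every $\gamma'>1/2$.

\smallskip\noindent\emph{Step 2: the superdiffusive regime.}
If $H>1/2$, then \eqref{REN} and \eqref{RES} give $y(s)=\sum_{z\in\cZ}L_ze^{zs}+O(e^{\gamma s})$ almost surely, where
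\[
L_z=zc_z\int_0^\infty e^{-zu}h(u)\,du=c_z\Bigl(\sum_{j\ge1}j^{-z}\veps_j+z\int_1^\infty t^{-z-1}R(t)\,dt\Bigr).
\]
Let $U_n=\sum_{j>n}j^{-z}\veps_j$ and $\delta_n^2=\sum_{j>n}j^{-2H}\asymp n^{1-2H}$. The variable $L_z-c_zU_n$ is bounded. The real and imaginary parts of $U_n$ are sub-Gaussian with parameter $\delta_n^2$, which tends to zero. Hence $\dE[\exp(\lambda|L_z|^2)]$ is finite for every $\lambda$.

Next, fix a complex number $x$. We can write $(L_z-x)/c_z=V_n+U_n+O(n^{-H}\log n)$, where $V_n$ is $\cF_n$-measurable and the error bound is deterministic. This error is $o(\delta_n)$. In addition,
\[
\dE[|V_n+U_n|^2\,|\,\cF_n]\ge|V_n|^2+(1-a^2)\delta_n^2,\qquad
\dE[|V_n+U_n|^4\,|\,\cF_n]\le C(|V_n|^2+\delta_n^2)^2 .
\]
By the Paley--Zygmund inequality, $\dP(L_z\ne x\,|\,\cF_n)\ge c$ for all large $n$. L\'evy's zero-one law gives $\dP(L_z=x)=0$, and (iii) is proved.

\smallskip\noindent\emph{Step 3: Gaussian approximation.}
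Let $H\le1/2$. By Step 1, $S(t)=O(t^{3/5})$ almost surely, and \eqref{MU} gives $\sum_{j\le n}\mu_j^2=O(n^{1/5})$. By the Skorokhod embedding for martingales \cite[Theorem A.1]{HH}, we may assume that $M(n)=B(T_n)$, where $B$ is a Brownian motion and the increments $T_j-T_{j-1}$ have conditional means $1-\mu_j^2$ and bounded conditional second moments. Then $T_n=n+O(n^{2/3})$, and therefore $M(t)=B(t)+O(t^{2/5})$ almost surely.

Define a Brownian motion $W$ by $B(e^s)-B(1)=\int_0^se^{u/2}dW_u$. From \eqref{REN} and \eqref{RES},
\begin{equation}\label{APP}
e^{-s/2}y(s)=\int_0^sq(s-u)\,dW_u+E(s),\qquad q(s)=e^{-s/2}\Bigl(1+\int_0^s\psi(u)\,du\Bigr),
\end{equation}
where almost surely $E(s)=o(1)$ if $H<1/2$, and $E(s)=O(1)$ if $H=1/2$.

\smallskip\noindent\emph{Step 4: the diffusive regime.}
If $H<1/2$, both $q$ and $q'$ decay exponentially. The Fourier transform of $q$ is $1/\Delta(1/2+it)$, so that $\int_0^\infty q^2=\sigma^2$. Extend $W$ to a two-sided Brownian motion. An integration by parts shows that \eqref{APP} differs by $o(1)$, almost surely, from
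\[
V(s)=\int_{-\infty}^sq(s-u)\,dW_u .
\]
This is a continuous stationary Gaussian process with variance $\sigma^2$. Its covariance decays exponentially, and $\dE[(V(s)-V(0))^2]=O(s)$. Such a process is ergodic and satisfies $\limsup\pm V(s)/\sqrt{2\log s}=\sigma$ almost surely \cite{Pick}. The three assertions of (i) follow with $s=\log n$.

\smallskip\noindent\emph{Step 5: the critical regime.}
If $H=1/2$, write $q=q_0+q_1$, where $q_0(s)=\sum_{z\in\cZ}c_ze^{is\im z}$. Both $q_1$ and $q_1'$ decay exponentially. By the argument of Step 4, almost surely,
\[
e^{-s/2}y(s)=N_s(s)+O(\sqrt{\log s})\qquad\text{where}\qquad N_x(s)=\int_0^sq_0(x-u)\,dW_u .
\]
For each $x$, $N_x$ is a Gaussian martingale with variance $\sigma^2s+O(1)$, uniformly in $x$. This gives the asymptotic normality.

The Gaussian process $e^{-t/2}N_{e^t}(e^t)$ has variance tending to $\sigma^2$ and covariance $O(e^{-|t-t'|/2})$. The average of its square over $[0,T]$ thus has variance $O(1/T)$. It converges almost surely to $\sigma^2$ along $T=j^2$, and then for all $T$ by monotonicity. With $T=\log\log n$, this is the quadratic strong law.

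Finally, let $\phi(s)=\sqrt{2s\log\log s}$ and $d(x,x')=\max_{z\in\cZ}|e^{ix\im z}-e^{ix'\im z}|$. For each $x$, the Brownian law of iterated logarithm gives $\limsup N_x(s)/\phi(s)=\sigma$ almost surely. Applied to the real and imaginary parts of $\int_0^se^{-iu\im z}dW_u$, it also gives
\[
|N_x(s)-N_{x'}(s)|\le C\,d(x,x')\,\phi(s)
\]
for all large $s$ and all $x,x'$. Since $\dR$ is totally bounded for $d$, we get $\limsup N_s(s)/\phi(s)\le\sigma$. Conversely, fix $\eta>0$. By almost periodicity, every interval of some fixed length contains a point $s$ with $d(s,0)\le\eta$. The oscillation of $N_0$ on such an interval is almost surely $o(\phi(s))$. Hence $\limsup N_s(s)/\phi(s)\ge\sigma-C\eta$. Letting $\eta\to0$ and using symmetry, we obtain (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C-AMN}]
Condition \eqref{SS} holds with $g=f^{-1}\mathbf 1_{(0,f]}$, and $\Delta(z)=z-af^{z-1}$. With $\lambda=\log(1/f)$, the zeros solve $ze^{\lambda z}=a/f$. They are simple, since the derivative of $ze^{\lambda z}$ does not vanish for $\re z>0$. The case $a\ge0$ follows from Remark \ref{R-POS}.

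Let $a<0$ and $z=x+i\tau$, with $x>0$ and $\tau\ge0$. The equation becomes
\[
|z|e^{\lambda x}=|a|/f,\qquad\lambda\tau+\arctan(\tau/x)\in\{\pi,3\pi,\dots\}.
\]
Along the curve defined by the first condition, $x$ decreases as $\tau$ increases, and the phase $\lambda\tau+\arctan(\tau/x)$ increases continuously from $0$. If there are zeros, the rightmost ones are thus the two conjugate points $H\pm i\tau(H)$. The function $\tau(x)$ is continuous and increasing. Hence so is $m(x)=f^{1-x}\sqrt{x^2+\tau(x)^2}$, which tends to infinity. It follows that $H$ is the positive solution of $m(H)=|a|$ if there is one, and $H=0$ otherwise. Therefore $H-1/2$ has the sign of $|a|-m(1/2)=2(p_--p)$. Theorem \ref{T-SS} completes the proof, with $Le^{i\Theta}=2L_{H+i\tau(H)}$.
\end{proof}

\end{document}
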